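# Sharp Gaussian deconvolution and corrections to scaling for spread-out models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Slade proved that the critical two-point function of a spread-out model is asymptotic to $A|x|^{2-d}$ when its lace expansion kernel decays like $|x|^{-d-2-\rho}$ with $\rho>\max\{0,(d-8)/2\}$. We replace this decay by a second moment and a local condition, which is also necessary when the kernel has one sign at infinity. Under power decay with any $\rho>0$, we prove an asymptotic expansion with remainder of the optimal order $|x|^{2-d-\rho}$, up to a logarithm for even $\rho$. For sufficiently spread-out percolation in every dimension $d>6$, we show that the correction-to-scaling exponent is exactly $\min\{d-6,2\}$.

## 1. Introduction

Throughout, $d\ge5$, $\langle x\rangle=|x|\vee1$, $\mathbb T^d=[-\pi,\pi]^d$ and $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$. *Symmetric* means invariant under permutations and sign changes of coordinates. We freely use the bound $\langle\cdot\rangle^{-a}*\langle\cdot\rangle^{-b}\le C\langle\cdot\rangle^{d-a-b}$ for $a,b<d<a+b$.

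### 1.1 Previous results

For a model whose step distribution $D$ has range $L$, the lace expansion gives
$$(\delta-zD-\Pi_z)*G_z=\delta. \tag{1}$$
The main theorem of Liu and Slade [1] states that $G_{z_c}(x)\sim A|x|^{2-d}$ for large $L$, provided that a bootstrap hypothesis implies
$$|\Pi_z(x)|\le CL^{-2+\varepsilon}\big(\delta_{0,x}+o_{L\to\infty}(1)\langle x\rangle^{-d-2-\rho}\big) \tag{2}$$
with $\rho>\max\{0,(d-8)/2\}$. By [3, 5] and [1, Proposition 1.6], (2) holds above the upper critical dimension with
$$\rho=2(d-4)\ \text{(self-avoiding walk, Ising)},\quad \rho=d-6\ \text{(percolation)},\quad \rho=d-8\ \text{(trees, animals)}. \tag{3}$$

*Error terms.* The best published relative error for these models is $O(|x|^{-s})$ for every $s<\rho\wedge2$, due to Hara, van der Hofstad and Slade [3]. They expected the endpoint $s=\rho\wedge2$ to hold, and Hara [4, (1.39)] mentions an unpublished improvement to that endpoint. The theorem of [2] needs no small parameter and gives $s<\rho\wedge2\wedge(\rho-\frac{d-8}2)$. I know of no earlier result giving a second term, or a lower bound on the correction, for these models.

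*Hypotheses.* Hara's Gaussian lemma [4] gives the leading term for signed kernels that have a finite second moment and are $O(|x|^{-d-2})$. Liu [7] uses $L^p$ moment conditions on $\mathbb R^d$. For random walks, Uchiyama [6] obtains the leading term under a moment of order $d-2$, and expansions under further moments.

The recent papers [8, 9, 10] give proofs without the lace expansion and near-critical estimates. Their two-point function results concern the leading order.

### 1.2 Deconvolution

A *critical kernel* is a symmetric $F:\mathbb Z^d\to\mathbb R$ with $\sum|x|^2|F(x)|<\infty$, $\hat F(0)=0$ and $\hat F(k)\ge c|k|^2$ on $\mathbb T^d$. Let $G$ be the inverse Fourier transform of $1/\hat F$. Put $J(y)=-F(y)1_{y\ne0}$ and
$$\alpha=\frac1{2d}\sum_y|y|^2J(y)>0,\qquad A=\frac{\Gamma(d/2-1)}{4\pi^{d/2}\alpha},\qquad \gamma_t(x)=\frac{e^{-|x|^2/4\alpha t}}{(4\pi\alpha t)^{d/2}},$$
$$U_0=\int_0^\infty\gamma_t\,dt=A|x|^{2-d},\qquad H=U_0*U_0=\int_0^\infty t\gamma_t\,dt=\frac{A|x|^{4-d}}{2(d-4)\alpha}.$$
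When the moments exist, let $P_j(k)=\frac{(-1)^j}{(2j+2)!}\sum_yJ(y)(k\cdot y)^{2j+2}$, so that $P_0(k)=\alpha\,k\cdot k$. For $j\ge1$ define
$$U_j(x)=\sum_{l=1}^j\ \sum_{\substack{j_1+\dots+j_l=j\\ j_1,\dots,j_l\ge1}}\int_0^\infty\frac{(-t)^l}{l!}(P_{j_1}\cdots P_{j_l})(i\nabla)\gamma_t(x)\,dt .$$
This function is smooth off the origin and, by scaling, homogeneous of degree $2-d-2j$. Since $\Delta^2H=0$ off the origin, symmetry and differentiation give
$$U_1=\frac\chi{24}\sum_i\partial_i^4H=\frac{d(d^2-4)A\chi}{48\alpha}\,\frac{Y(x)}{|x|^d}, \tag{4}$$
where
$$\chi=\sum_yJ(y)(y_1^4-3y_1^2y_2^2),\qquad Y(x)=\frac{\sum_ix_i^4}{|x|^4}-\frac3{d+2}.$$
Let $\tilde U_1(x)$ be (4) with the sum defining $\chi$ restricted to $|y|\le|x|$.

The remainder is controlled by
$$\kappa(x)=|x|^{d-2}\sum_{|y-x|\le|x|/2}\frac{|J(y)|}{\langle x-y\rangle^{d-4}},\qquad \omega_M(R)=\sum_y|y|^2|J(y)|\min\Big\{\frac{|y|^{2M}}{R^{2M}},\frac{|y|^{2M-2}}{R^{2M-2}}\Big\}.$$
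If $\sum|y|^{2M}|J(y)|<\infty$, then $cR^{-2M}\le\omega_M(R)=o(R^{2-2M})$ as $R\to\infty$.

**Theorem 1.** Let $F$ be a critical kernel.

(a) Suppose that $\kappa(x)\to0$ and that $\sum|y|^{2M}|J(y)|<\infty$ for an integer $M\ge1$. Then, as $|x|\to\infty$,
$$G(x)=\sum_{0\le j<M}U_j(x)+O\Big(\frac{\kappa(x)+\omega_M(|x|)}{|x|^{d-2}}\Big). \tag{5}$$
In particular, $\kappa(x)\to0$ alone implies $G\sim U_0$.

(b) If $J\ge0$, then $G\sim U_0$ if and only if $\kappa(x)\to0$.

(c) If $J(y)=O(|y|^{-d-2-\rho})$ for some $\rho>0$, then
$$\mathcal R(x):=G(x)-\sum_{0\le j<\rho/2}U_j(x)=O(|x|^{2-d-\rho}), \tag{6}$$
with an extra factor $\log|x|$ when $\rho$ is an even integer.

(d) Suppose that $\limsup_{|y|\to\infty}\big||y|^{d+2+\rho}J(y)-\nu\big|\le\nu'<\infty$. If $\rho>0$ is not an even integer, then
$$\limsup_{|x|\to\infty}\Big||x|^{d-2+\rho}\mathcal R(x)-\frac{\nu}{\alpha^2\rho(\rho+2)(d+\rho)(d+\rho-2)}\Big|\le C(d,\rho)\frac{\nu'}{\alpha^2}.$$
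For $\rho=2$ the same holds with $\mathcal R-\tilde U_1$ in place of $\mathcal R$.

Taking $\nu\ne0$ and $\nu'=0$ in (d) shows that (6) is optimal when $\rho$ is not even. The logarithm is needed at $\rho=2$. To see this, add a small multiple of $Y(y)|y|^{-d-4}$ to the nearest-neighbour $J$. The symmetrisation of $y_1^4-3y_1^2y_2^2$ is a positive multiple of $|y|^4Y(y)$, so the truncated $\chi$ grows like $\log|x|$.

The condition $\kappa\to0$ clearly follows from a moment of order $d-2$. It also follows from Hara's hypotheses, since splitting at $|y-x|=a|x|$ gives $\kappa(x)\le Ca^4+a^{4-d}o(1)$ for each small $a>0$.

### 1.3 Spread-out models

Let $D$ be a symmetric probability distribution supported in $[-L,L]^d$, with
$$D\le K_DL^{-d},\qquad 1-\hat D(k)\ge K_D^{-1}(L^2|k|^2\wedge1).$$
This includes the distributions of [1]. Let $\sigma^2=\sum|x|^2D(x)$, and let $S_1=\sum_{n\ge0}D^{*n}$.

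We keep the basic assumption of [1]. The symmetric functions $G_z:\mathbb Z^d\to[0,\infty]$, $z\in[1,z_c]$, are pointwise continuous and nondecreasing in $z$. Moreover $G_1\le S_1$ and $\sum_xG_{z_c}(x)=\infty$. For $z<z_c$, $G_z$ is summable and $o(|x|^{2-d})$.

Fix $\varepsilon\in(0,1)$ and $K_0>0$. Put $\beta=K_0L^{-2+\varepsilon}$ and
$$b(z)=\max\Big\{\sup_{x\ne0}\frac{G_z(x)}{\beta|x|^{2-d}},\,3(z-1)\Big\},\qquad W(u)=\delta_{0,u}+\beta\langle u\rangle^{2-d}+\beta^2\langle u\rangle^{4-d}.$$

**Theorem 2.** There are $\eta>0$ and $L_0$, depending only on $d,\varepsilon,K_0,K_D$, such that the following holds for $L\ge L_0$. Suppose that, whenever $b(z)\le3$, equation (1) holds with a symmetric $\Pi=\Pi_z$ satisfying
$$\sum_y(1+\beta|y|^2)|\Pi(y)|\le\eta,\qquad \sum_{|y-x|\le|x|/2}|\Pi(y)|W(x-y)\le\eta\beta|x|^{2-d}\quad(x\ne0). \tag{7}$$
Then $b(z_c)\le2$, $F=\delta-z_cD-\Pi_{z_c}$ is a critical kernel, and $G_{z_c}=G$. Furthermore:

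(i) The expansion (5) holds whenever $\sum|y|^{2M}|\Pi_{z_c}(y)|<\infty$. In particular, $\kappa\to0$ implies $G_{z_c}(x)\sim A|x|^{2-d}$.

(ii) If $\Pi_{z_c}$ has one sign outside a finite set, then $G_{z_c}(x)\sim A|x|^{2-d}$ if and only if $\kappa\to0$.

(iii) For any $\rho>0$ and large $L$, (2) implies (7). In that case $G_{z_c}$ has the expansion (6), with $z_c=1+O(\beta)$ and $2d\alpha=\sigma^2(1+O(\beta))$.

Part (iii) contains the main theorem of [1]. Condition (7) is much weaker than (2): it allows $\Pi(x)$ to be a small multiple of $\beta|x|^{2-d}$ along a lacunary sequence.

**Corollary 3.** For the sufficiently spread-out models in (3), the critical two-point function has the expansion (6). Suppose also that $\rho>2$ and that $D$ is uniform on $\{0<\|x\|_\infty\le L\}$. Then $G_{z_c}=U_0+U_1+o(|x|^{-d})$ with $U_1\not\equiv0$.

For the last claim, $\sum|y|^4|\Pi_{z_c}(y)|=O(1)$, so $\chi\sim(\frac15-\frac13)L^4$ as $L\to\infty$.

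For self-avoiding walk the remainder in (6) is $O(|x|^{10-3d}\log|x|)$. Theorem 1(c) gives the same for nearest-neighbour self-avoiding walk in all $d\ge5$, where its hypotheses are verified in [4].

**Theorem 4.** Let $\tau$ be the critical two-point function of bond percolation in dimension $d>6$, with $D$ uniform on $\{0<\|x\|_\infty\le L\}$ and $L$ large. Then
$$\sup\{s:\ \tau(x)-A|x|^{2-d}=O(|x|^{2-d-s})\}=\min\{d-6,2\}.$$
Moreover, for all sufficiently large $|x|$,
$$\tau(x)=\frac A{|x|^5}-\big(1+O(L^{-1})\big)\frac{A^2}{288\,\alpha^2|x|^6}\qquad(d=7),$$
$$\tau(x)=\frac A{|x|^6}+\tilde U_1(x)-\big(1+O(L^{-1})\big)\frac{A^2}{1280\,\alpha^2|x|^8}\qquad(d=8).$$

I do not prove that the factors $1+O(L^{-1})$ converge as $|x|\to\infty$. I also do not decide whether the logarithm in (6) occurs for the models with even $\rho$. The constants in (5) and (6) may depend on $F$, and hence on $L$.

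**Method.** To study $G(x)$, we truncate $F$ at a small fraction of $|x|$. The truncated kernel is treated by the time-integral representation used in [4], combined with exponential tilting as in the Fuk–Nagaev inequality [13]. The long jumps are restored by induction on scales. The bootstrap in $z$ is that of [3, 1].

## 2. Truncated kernels

Call a symmetric summable $F$ *$(K,L)$-regular* if
$$\sum|y|^2|J(y)|\le KL^2,\qquad \hat F(k)\ge K^{-1}(L^2|k|^2\wedge1)\quad(k\in\mathbb T^d).$$
Here $\hat F(0)>0$ is allowed, and $J$ and $G$ are defined as before. Define $F_r$ by
$$\hat F_r(k)=\hat F(0)+\sum_{|y|\le r}J(y)(1-\cos k\cdot y),$$
and let $G_r$ be the inverse transform of $1/\hat F_r$. Thus $G_\infty=G$.

We have $|\hat F-\hat F_r|\le|k|^2\sum_{|y|>r}|y|^2|J(y)|$. So if $F$ is a critical kernel, all $F_r$ with $r$ large are $(K,1)$-regular with a common $K$. Under uniform regularity, $G_r\to G$ in $\ell^2$ by dominated convergence, because $d>4$.

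For $R<r\le\infty$, the identity $1/\hat F_r-1/\hat F_R=(\hat F_R-\hat F_r)/(\hat F_R\hat F_r)$ gives
$$G_r(x)=G_R(x)+\sum_{R<|y|\le r}J(y)\big[(G_R*G_r)(x-y)-(G_R*G_r)(x)\big]. \tag{8}$$
We take $R=R(x)=\lfloor|x|/N\rfloor$, where $N\ge d$ is a constant chosen separately in each argument. Separating the terms with $|y-x|\le|x|/2$ shows that, for $R(x)\ge1$,
$$\sum_{|y|>R(x)}|J(y)|\big[\langle x-y\rangle^{4-d}+|x|^{4-d}\big]\le C_{N,M}|x|^{2-d}\big(\kappa(x)+\omega_M(|x|)\big). \tag{9}$$

**Lemma 5.** Let $N\ge d$. If $F$ is $(K,L)$-regular and supported in $\{|y|\le|x|/N\}$, then
$$|G(x)|\le C(d,K,N)\big(L^{-2}|x|^{2-d}+(L/|x|)^N\big).$$

*Proof.* Suppose that $F$ is supported in $\{|y|\le R\}$ and $|x|\ge NR$. Write
$$G(x)=\int_0^\infty p_t(x)\,dt,\qquad p_t(x)=\int_{\mathbb T^d}e^{-t\hat F(k)-ik\cdot x}\frac{dk}{(2\pi)^d}.$$
Since $\hat F$ is entire and periodic, we may replace $k$ by $\zeta=k-i\theta$, where
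$$s=\frac{tL^2}{R^2}\wedge1,\qquad\theta=\frac{\log(1/s)}{2R}\,\frac x{|x|}.$$
Then $e^{-\theta\cdot x}\le s^{N/2}$ and $tL^2|\theta|^2e^{R|\theta|}=\frac14\sqrt s\log^2s\le1$. Using $\operatorname{Re}\cos(\zeta\cdot y)=\cos(k\cdot y)\cosh(\theta\cdot y)$, we get
$$t\operatorname{Re}\hat F(\zeta)\ge t\hat F(k)-t\sum_y|J(y)|(\cosh(\theta\cdot y)-1)\ge t\hat F(k)-K. \tag{10}$$
Hence $|p_t(x)|\le Cs^{N/2}\big((tL^2)^{-d/2}+e^{-t/K}\big)$. The integral over $t$ is at most $C(L^{-2}R^{2-d}+(L/R)^N)$. Take $R=|x|/N$. ∎

Write $H_n(x,y)=(-y\cdot\nabla)^nH(x)/n!$ for the Taylor terms of $H(x-y)$.

**Lemma 6.** Let $F$ be a critical kernel with $\sum|y|^{2M}|J(y)|<\infty$. There is $N_0=N_0(d,M)\ge d$ such that, for large $R$ and $|x|\ge N_0R$,
$$G_R(x)=\sum_{j<M}U_j(x)+V_R(x)+O\Big(\big[\omega_1(R)\omega_M(R)+1_{M\ge2}R^{-2M}\big]R^{2-d}\Big),$$
where
$$V_R(x)=\sum_{|y|\le R}J(y)[H(x-y)-H(x)]-\sum_yJ(y)\sum_{n=1}^{2M}H_n(x,y)=O(\omega_M(R)R^{2-d}).$$
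In particular, $G_R(x)=\sum_{j<M}U_j(x)+O(\omega_M(R)R^{2-d})$.

*Proof.* Take $s,\theta,\zeta$ as above, with $L=1$, and put $\Lambda=(1+t|k|^2)/s$. Each of $t|\zeta|^2$, $R^2|\zeta|^2$ and $e^{R|\theta|}$ is at most $\Lambda$.

Say that $\Psi(t,k)$ has *size $a$* if $|\Psi|\le Ca\Lambda^m$ with $m=m(d,M)$. In that case, provided $N_0\ge2m+d$,
$$\int_0^\infty\!\!\int_{\mathbb R^d}|\Psi|e^{-ct|k|^2-\theta\cdot x}\,dk\,dt\le Ca\int_0^\infty s^{N_0/2-m}t^{-d/2}\,dt\le CaR^{2-d}. \tag{11}$$

Put $E=\hat F_R-P_0$ and $P=\sum_{1\le j<M}P_j$, evaluated at $\zeta$, and abbreviate $\omega_j=\omega_j(R)$. Taylor's theorem gives
$$|E-P|\le e^{R|\theta|}\sum_{|y|\le R}|J(y)|(|\zeta||y|)^{2M+2}+\sum_{j<M}\sum_{|y|>R}|J(y)|(|\zeta||y|)^{2j+2}.$$
So $t(E-P)$ has size $\omega_M$. The case $M=1$ shows that $tE$ has size $\omega_1$. Also, $tP_j$ has size $R^{-2j}$, so $tP$ has size $\omega_1$. Finally $\omega_1^M\le C\omega_M$, because $\omega_1\le CR^{-2}$ when $M\ge2$.

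Define
$$I_l[\Phi]=\int_0^\infty\frac{(-t)^l}{l!}\int_{\mathbb R^d}\Phi(k)e^{-tP_0(k)-ik\cdot x}\frac{dk}{(2\pi)^d}\,dt.$$
For the functions $\Phi$ below, the inner integral can also be shifted to $\zeta$, and $|e^{-tP_0(\zeta)}|\le Ce^{-\alpha t|k|^2}$. For $k\in\mathbb T^d$, Taylor's theorem and (10) give
$$\Big|e^{-t\hat F_R}-e^{-tP_0}\sum_{l\le M}\frac{(-tE)^l}{l!}\Big|\le|tE|^{M+1}\max\{|e^{-t\hat F_R}|,|e^{-tP_0}|\}\le C|tE|^{M+1}e^{-ct|k|^2}.$$
For $k\notin\mathbb T^d$ we have $\Lambda\ge R^2$, so the indicator of this region has size $R^{-2M-2}$. By (11),
$$G_R(x)=\sum_{l=0}^MI_l[E^l]+O(\omega_1\omega_MR^{2-d}).$$

For $l\ge2$, $t^l(E^l-P^l)$ has size $\omega_1\omega_M$, so we may replace $E^l$ by $P^l$. For $l=1$ the difference is $I_1[E-P]$. This is $O(\omega_MR^{2-d})$ by (11), and it equals $V_R(x)$ because $H=\int t\gamma_t\,dt$.

Now expand each $P^l$. Products with $j_1+\dots+j_l\ge M$ occur only if $M\ge2$, and contribute $O(R^{-2M}R^{2-d})$. The other products, together with $I_0[1]=U_0$, sum to $\sum_{j<M}U_j$. ∎

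## 3. Bounds uniform in the truncation

### 3.1 Without a small parameter

**Lemma 7.** If $F$ is a critical kernel, there are $R_1$ and $C$ such that $\sum_{|v|\le n}|G_r(v)|\le Cn^2$ for all $r\ge R_1$ and $n\ge1$.

*Proof.* We adapt Newman's proof of Wiener's lemma [14]. Let $\|f\|_{\mathcal A}$ be the $\ell^1$ norm of the Fourier coefficients of $f$. This norm is submultiplicative.

Suppose that a smooth function $f$ on the torus is supported in $\{|k|\le C2^{-j}\}$, and that its derivatives of each order $q\le d+1$ are at most $a2^{jq}$. Integration by parts bounds its coefficients by $Ca2^{-jd}(1+2^{-j}|v|)^{-d-1}$. Hence $\|f\|_{\mathcal A}\le Ca$.

Take a smooth dyadic partition of unity $(\psi_j)_{j\ge0}$ on the punctured torus, with $|k|\asymp2^{-j}$ on the support of $\psi_j$. Take similar cutoffs $\tilde\psi_j$ equal to one on these supports. There is $c>0$, independent of the large integer $R_1$, such that $\hat F_{R_1}\ge c4^{-j}$ on the support of $\psi_j$. Its derivatives of order $q$ there are at most $C_{R_1}2^{j(q-2)}$. Therefore
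$$\|\psi_j\hat F_{R_1}^{-l-1}\|_{\mathcal A}\le C_{R_1}(l+1)^{d+1}(4^j/c)^{l+1}\qquad(l\ge0).$$

Write $1-\cos k\cdot y=\frac12(1-e^{ik\cdot y})(1-e^{-ik\cdot y})$ and telescope both factors along a shortest lattice path. This gives $\|\tilde\psi_j(1-\cos k\cdot y)\|_{\mathcal A}\le C_d|y|^24^{-j}$. We can thus fix $R_1$ so that $\|\tilde\psi_j(\hat F_{R_1}-\hat F_r)\|_{\mathcal A}\le\frac12c4^{-j}$ for all $j$ and all $r\ge R_1$. Then
$$\frac{\psi_j}{\hat F_r}=\sum_{l\ge0}\psi_j\hat F_{R_1}^{-l-1}\big[\tilde\psi_j(\hat F_{R_1}-\hat F_r)\big]^l$$
has norm at most $C4^j$.

The pieces with $2^j\le n$ contribute at most $Cn^2$ to the required sum. The rest of $1/\hat F_r$ has $L^1$ norm $O(n^{2-d})$, so it contributes $O(n^{2-d})$ at each of $O(n^d)$ points. ∎

**Proposition 8.** If $F$ is a critical kernel and $\kappa\to0$, then
$$|G_r(x)|\le C\langle x\rangle^{2-d}\quad\text{for all }x\text{, for all large integers }r\text{ and for }r=\infty. \tag{12}$$

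*Proof.* Take $N=d$. For finite $r^*$, let $m$ be the supremum of $\langle x\rangle^{d-2}|G_r(x)|$ over all $x$ and all integers $r\in[R_1,r^*]$. It is finite by Lemma 5.

Let $R,r\in[R_1,r^*]$. In $G_R*G_r$, use $m$ to bound the factor with the larger argument. Lemma 7 and a dyadic sum give
$$|(G_R*G_r)(u)|\le Cm\sum_v\frac{|G_R(v)|+|G_r(v)|}{(\langle u\rangle\vee|v|)^{d-2}}\le Cm\langle u\rangle^{4-d}.$$

If $R(x)\ge r$, Lemma 5 gives $|x|^{d-2}|G_r(x)|\le C$. If $R_1\le R(x)<r$, then (8), (9) and Lemma 5 give
$$|x|^{d-2}|G_r(x)|\le C+Cm\big(\kappa(x)+\omega_1(|x|)\big).$$
The right side is at most $C+m/2$ outside a ball that does not depend on $r^*$. Inside that ball, use $|G_r|\le\int1/\hat F_r\le C$. Thus $m\le C'+m/2$, uniformly in $r^*$. The case $r=\infty$ follows by taking limits. ∎

### 3.2 Uniformly in $L$

We will use the following observation. If $|f(x)|\le a|x|^{-p}$ for $x\ne0$, then
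$$|f^{*n}(x)|\le n^{p+1}\|f\|_1^{n-1}a|x|^{-p}\qquad(x\ne0), \tag{13}$$
because one of the $n$ steps has length at least $|x|/n$.

Put $g(0)=2$ and $g(x)=\beta|x|^{2-d}$ for $x\ne0$.

**Proposition 9.** Let $F=\delta-zD-\Pi$, where $1\le z\le2$, $\Pi$ is symmetric and obeys (7), and $\hat F(0)\ge0$. If $\eta$ is small and $L$ is large, then $|G_r|\le2g$ for all integers $r\ge R_0:=\lceil L^{1+\varepsilon/d}\rceil$ and for $r=\infty$.

*Proof.* Constants in this proof are independent of $L$ and $\eta$. Take $N=d+\lceil d^2/\varepsilon\rceil$. We may assume $R_0\ge\sqrt d\,L$ and $L^{-2}\le\beta\le1$.

For $r\ge R_0$ we have $F_r=\delta-zD-\Pi^r$, where $\Pi^r$ is $\Pi$ with its mass outside $\{|y|\le r\}$ moved to the origin. By (7), $\|\Pi^r\|_1\le\eta$ and $|\Pi^r(x)|\le\eta g(x)$ for $x\ne0$. Also $\sum|y|^2|\Pi^r(y)|\le\eta L^2$, and so
$$|\hat\Pi^r(0)-\hat\Pi^r(k)|\le2\eta(L^2|k|^2\wedge1). \tag{14}$$
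Hence all $F_r$ are $(K,L)$-regular with $K=K(d,K_D)$.

*Step 1: $|G_r(x)|\le g(x)$ if $R(x)<R_0$.* Let $Q=\sum_{n\ge0}(\Pi^r)^{*n}$. Then
$$1/\hat F_r=\hat Q+z\hat Q^2\hat D+z^2\hat Q^2\hat D^2/\hat F_r .$$
We have $\|Q*Q*D\|_\infty\le CL^{-d}$ and
$$\int\hat D^2/\hat F_r\le K\int\hat D^2+K\int_{|k|\le1/L}(L|k|)^{-2}\le CL^{-d}.$$
So $|G_r(0)|\le2$, and (13) gives $|G_r(x)|\le C\eta g(x)+CL^{-d}$ for $x\ne0$. For $|x|<NR_0$ we have $L^{-d}\le CK_0^{-1}L^{-2\varepsilon/d}g(x)$, which proves the claim.

*Step 2: $|G_r(x)|\le g(x)$ if $R(x)\ge r$.* Our choice of $N$ gives $(L/|x|)^N\le L^{-2}|x|^{2-d}$ for $|x|\ge R_0$. Lemma 5 then yields $|G_r(x)|\le CL^{-2}|x|^{2-d}\le g(x)$.

*Step 3: induction on $r$.* We have $g*g\le CW$, and $W(x)=(1+\beta|x|^2)g(x)$ for $x\neq0$. If $R(x)\ge R_0$, then (7) gives
$$\sum_{|y|>R(x)}|J(y)|\big[(g*g)(x-y)+(g*g)(x)\big]\le C\eta g(x)+\frac{C\eta W(x)}{1+\beta R(x)^2}\le\frac{g(x)}4$$
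for small $\eta$.

Let $m_r=\sup_x|G_r(x)|/g(x)$. By Steps 1 and 2, each $m_r$ is finite and $m_{R_0}\le1$. Suppose that $m_R\le2$ for $R_0\le R<r$. For $x$ with $R_0\le R(x)<r$, apply (8), using Step 2 for $G_{R(x)}(x)$. This gives $|G_r(x)|\le(1+m_r/2)g(x)$. Steps 1 and 2 cover all other $x$. Thus $m_r\le1+m_r/2$, so $m_r\le2$. Finally let $r\to\infty$. ∎

## 4. Proofs of Theorems 1 and 2

Put $B_R=G_R*G$. With $r=\infty$, (8) reads
$$G(x)=G_R(x)+\sum_{|y|>R}J(y)\,[B_R(x-y)-B_R(x)]. \tag{15}$$
We apply it with $R=R(x)$ and $N=2N_0$.

**Proof of Theorem 1(a) and (c).** The bound (12) implies $|B_R|\le C\langle\cdot\rangle^{4-d}$. Then (5) follows from (15), (9) and Lemma 6, since $\omega_M(R(x))\le C\omega_M(|x|)$. The hypothesis $\kappa\to0$ was used only to obtain (12).

For (c), take $M=\lceil\rho/2\rceil$, so that $2M<\rho+2$. Direct summation gives $\kappa(x)=O(|x|^{-\rho})$ and $\omega_M(R)=O(R^{-\rho})$, with an extra $\log R$ when $\rho=2M$. ∎

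**Lemma 10.** Let $F$ be a critical kernel satisfying (12), with $G\sim U_0$. Then $B_R(u)/H(u)\to1$ as $R$ and $|u|$ tend to infinity, at arbitrary relative rates.

*Proof.* Consider a sequence along which $R\to\infty$, $n=|u|\to\infty$ and $u/n\to e$. Define the signed measure $\mu=n^{-2}\sum_vG_R(v)\delta_{v/n}$. By (12), its variation on the ball of radius $a$ is at most $C(1+a)^2$.

We have $n^2\hat F_R(\xi/n)\to\alpha|\xi|^2$, and the left side is at least $c|\xi|^2$ on $n\mathbb T^d$. By Parseval's identity, $\int\varphi\,d\mu\to\int\varphi U_0$ for Schwartz functions $\varphi$ with compactly supported Fourier transform. By density and the variation bound, this extends to continuous compactly supported $\varphi$.

Now
$$n^{d-4}B_R(u)=\int n^{d-2}G(u-nw)\,\mu(dw).$$
The integrand converges to $U_0(e-w)$ uniformly on compact sets avoiding $e$. By (12), the regions $|w-e|<a$ and $|w|>1/a$ contribute $O(a^2+a^{d-4})$ in the limit. Letting $a\to0$ shows that the integral tends to $(U_0*U_0)(e)=H(e)$. ∎

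**Proof of Theorem 1(b).** We first record an implication. Suppose that $G\sim U_0$, that $J$ has one sign outside a finite set, and that for large $|x|$ and $R=R(x)$,
$$B_R(u)\ge c\langle u\rangle^{4-d}\ \text{ for all }u,\qquad B_R(x)\le C|x|^{4-d}. \tag{16}$$
Lemma 6 gives $G_R(x)\sim U_0(x)$, and $\sum_{|y|>R}|J(y)|=o(R^{-2})$. So (15) yields $\sum_{|y|>R}J(y)B_R(x-y)=o(|x|^{2-d})$. All terms have the same sign, and hence $\kappa(x)\to0$.

It remains to check (16) when $J\ge0$ and $G\sim U_0$. Now $G$ and $G_R$ are Green functions of continuous-time random walks, with jump rates $J$ and $J1_{|y|\le R}$. The first walk reaches all distant points, so it is irreducible, and $G\asymp\langle\cdot\rangle^{2-d}$.

The second walk has variance at most $2d\alpha t$ at time $t$. Chebyshev's inequality gives $\sum_{|v|\le n}G_R(v)\ge cn^2$, and taking $n=\langle u\rangle$ proves the lower bound. For the upper bound on $\sum_vG_R(v)G(x-v)$, use Lemma 7 for $|v|\le|x|/2$ and Lemma 5 for $|v|>|x|/2$. ∎

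**Proof of Theorem 1(d).** Let $M=\lceil\rho/2\rceil$ and set $H(0)=0$. For the permitted values of $\rho$, the error in the first formula of Lemma 6 is $o(R^{2-d-\rho})$.

By Lemma 10 and (9), replacing $B_R$ by $H$ in (15) costs $o(|x|^{2-d-\rho})$. Here the terms with bounded $x-y$ contribute only $O(|x|^{-d-2-\rho})$. Therefore
$$\mathcal R(x)=\sum_yJ(y)T(x,y)+o(|x|^{2-d-\rho}), \tag{17}$$
where
$$T(x,y)=H(x-y)-\sum_{n=0}^{2M}H_n(x,y)-1_{|y|\le|x|}H_{2M+1}(x,y).$$
The last term is odd in $y$, so it does not affect the sum. If $\rho=2$, we also subtract $1_{|y|\le|x|}H_4(x,y)$ from $T$. This replaces the left side of (17) by $\mathcal R-\tilde U_1$.

The function $T$ is jointly homogeneous of degree $4-d$. For $|e|=1$, with a constant $C=C(d,\rho)$ and some $p>\rho+2$,
$$\alpha^2|T(e,w)|\le\begin{cases}C|w|^p,&|w|\le\frac12,\\ C(|e-w|^{4-d}+|w|^{2M}),&|w|>\frac12.\end{cases}$$
Thus $|w|^{-d-2-\rho}T(e,w)$ is integrable, and any fixed finite set of $y$ is negligible in (17). By Riemann sums, $|x|^{d-2+\rho}$ times the right side of (17) lies within $C\nu'/\alpha^2+o(1)$ of
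$$\nu\int_{\mathbb R^d}|w|^{-d-2-\rho}T(e,w)\,dw .$$

We compute this integral. If $f$ is biharmonic in a ball of radius $r$ centred at $a$, its mean on the boundary is $f(a)+r^2\Delta f(a)/2d$. Hence the terms $H_n(e,\cdot)$ with $n\ge3$ have spherical mean zero, and the mean of $T(e,w)$ over $|w|=r$ vanishes for $r<1$.

For $r>1$, rotation invariance lets us average $H(e-w)$ over $e$ instead of $w$. The mean of $T$ is then
$$\frac A{2(d-4)\alpha}\Big[r^{4-d}-1+\frac{d-4}d(r^2-r^{2-d})\Big].$$
Multiply by $|S^{d-1}|r^{-3-\rho}$, integrate over $r>1$, and use $(d-2)|S^{d-1}|A=1/\alpha$. The result is $[\alpha^2\rho(\rho+2)(d+\rho)(d+\rho-2)]^{-1}$. ∎

**Proof of Theorem 2.** Proposition 9 with $z=1$ and $\Pi=0$ gives $G_1\le S_1\le2g$, so $b(1)\le2$. The function $b$ is continuous on $[1,z_c)$, because monotonicity makes the decay $o(|x|^{2-d})$ uniform on compact subintervals.

Suppose that $z<z_c$ and $b(z)\le3$, and put $F=\delta-zD-\Pi_z$. Then $\hat F\hat G_z=1$, so $\hat F(0)>0$ and $z\le1+\eta$. Proposition 9 gives $G_z\le2g$, and hence $b(z)\le2$. By continuity, these conclusions hold for all $z<z_c$. Consequently $G_{z_c}\le2g$ and $b(z_c)\le2$.

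Now let $F=\delta-z_cD-\Pi_{z_c}$. Since $G_{z_c}\in\ell^2$, equation (1) shows that its Fourier transform is $1/\hat F\in L^2$. We claim that $\hat F(0)=0$.

- If $\hat F(0)>0$, then $\hat F>0$ everywhere by (14). Wiener's lemma would make $G_{z_c}$ summable, which is false.
- If $\hat F(0)<0$, then $\hat F$ changes sign, since its mean is $F(0)>0$. So $\hat F$ vanishes somewhere on each segment in an open family of parallel segments. As $\hat F$ is Lipschitz, Fubini's theorem gives $1/\hat F\notin L^1$, a contradiction.

Thus $F$ is a critical kernel, $G_{z_c}=G$, and Proposition 9 gives (12). Part (i) follows as in Theorem 1(a).

For (ii), suppose that $G\sim U_0$. For fixed $u$ we have $B_R(u)\to(G*G)(u)$, which is positive because $G\ge0$ and $G\sim U_0$. Together with Lemma 10 this gives (16), so $\kappa\to0$.

For (iii), note that $W\le3\langle\cdot\rangle^{4-d}$. Under (2), the two sums in (7) are $O(\beta)$ and $o(\beta)|x|^{2-d-\rho}$, so (7) holds for large $L$. Now apply Theorem 1(c) and the identities
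$$z_c=1-\hat\Pi_{z_c}(0),\qquad 2d\alpha=z_c\sigma^2+\sum_y|y|^2\Pi_{z_c}(y).\qquad∎$$

## 5. Percolation: proof of Theorem 4

For $d\ge9$ the theorem follows from Corollary 3. Let $d\in\{7,8\}$, $\varepsilon=1/3$ and $z=z_c$. A bond $\{u,v\}$ is open with probability $zD(v-u)$. All clusters are almost surely finite [3]. Constants in this section are independent of $L$.

Put $\phi=\langle\cdot\rangle^{2-d}$ and $\tilde\tau=zD*\tau$. Theorem 2 and the elementary bounds $D\le CL^{-2}\phi$ and $D*\phi\le C\phi$ give
$$\tau(x)\le\tilde\tau(x)\quad(x\ne0),\qquad \tilde\tau\le C\beta\phi. \tag{18}$$
We will prove that, for all sufficiently large $|x|$,
$$J(x)=\big(-\tfrac12A^2+O(\beta^3)\big)|x|^{4-2d}. \tag{19}$$

### The lace expansion

We use the following standard facts [11; 12, Chapter 10; 3]. At $z_c$,
$$\tau=h+zD*h*\tau,\qquad h=\delta+\pi,\qquad\pi=\sum_{n\ge0}(-1)^n\pi^{(n)},\qquad\pi^{(n)}\ge0.$$
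Write $0\Leftrightarrow x$ if $x=0$ or there are two bond-disjoint open paths from $0$ to $x$. Then $\pi^{(0)}(x)=\mathbb P(0\Leftrightarrow x)-\delta_{0,x}$ and
$$\pi^{(1)}(x)=\sum_{u,v}zD(v-u)\,\mathbb E_0\big[1_{0\Leftrightarrow u}\,\mathbb P_1(E'(v,x;\mathcal C^{uv}))\big].$$
The subscripts refer to independent configurations, and $\mathcal C^{uv}$ is the cluster of $0$ in configuration $0$ after closing $\{u,v\}$.

Say that $v$ is connected to $w$ *through* a vertex set $S$ if $v\leftrightarrow w$ and every open path between them meets $S$. The event $E'(v,x;S)$ says that $v$ is connected to $x$ through $S$, and that no oriented pivotal bond $(u',v')$ for this connection has $v$ connected to $u'$ through $S$.

The diagrammatic bounds are as follows, with $\tau_{uv}=\tau(v-u)$. Define
$$f_1(a,b)=\sum_{u,w}\tau_{0u}\tau_{0w}\tau_{uw}\,\tilde\tau_{ua}\tau_{wb},$$
$$f_{n+1}(a,b)=\sum_{s,t,u,w}\big[f_n(t,s)\tau_{ts}\tau_{tw}\tau_{su}\tau_{wu}+f_n(w,s)\tau_{wt}\tau_{ts}\tau_{tu}\tau_{su}\big]\tilde\tau_{ua}\tau_{wb}.$$
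Then
$$\pi^{(n)}(x)\le\sum_{s,t}f_n(t,s)\tau_{ts}\tau_{tx}\tau_{sx}\qquad(n\ge1). \tag{20}$$

### Step 1: upper bounds

Following the method of [3], we first show
$$\sum_{u,w}\phi_{0u}\phi_{ua}\,\phi_{uw}\,\phi_{0w}\phi_{wb}\le C\phi(a)\phi(b), \tag{21}$$
$$\sum_{s,t,u,w}\phi_{0w}\phi_{wb}\,\phi_{wt}\phi_{ts}\phi_{tu}\,\phi_{0s}\phi_{su}\phi_{ua}\le C\phi(a)\phi(b). \tag{22}$$
Let $\phi_2=\phi*\phi$. Since $d>6$, the norms $\|\phi_2*\phi\|_\infty$, $\|\phi_2\phi\|_1$ and $\|\phi_2\|_3$ are finite.

The triangle inequality gives $\phi_{0u}\phi_{ua}\le C\phi(a)(\phi_{0u}+\phi_{ua})$. Applying this twice proves (21). In (22), apply it to $\phi_{0w}\phi_{wb}$ and sum over $w$. This produces $\phi(b)\phi_2(t-b')$ with $b'\in\{0,b\}$. One of the last three factors is at most $C\phi(a)$. If it is $\phi_{su}$, the remaining sum is at most $\|\phi_2\|_3^3$. Otherwise it is at most $\|\phi_2\phi\|_1\|\phi_2*\phi\|_\infty$. This proves (22).

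Replace every line in (20) by $\phi$. In the recursion, use (21) twice for the first term and (22) for the second. Using (21) also at both ends bounds the result by $C^n\phi(x)^2$.

We now count powers of $\beta$. By (18), each $\tilde\tau$ line supplies a factor $C\beta$, as does each $\tau$ line with distinct endpoints. There are $n$ lines $\tilde\tau$. The $\tau$ lines connect $0$ to $x$, so at least one has distinct endpoints when $x\ne0$. Hence
$$\pi^{(n)}(0)\le(C\beta)^n,\qquad\pi^{(n)}(x)\le(C\beta)^{n+1}\phi(x)^2\qquad(x\ne0,\ n\ge1). \tag{23}$$
For $n=1$, a term has only two factors $\beta$ only if both triangles collapse to points. So
$$\pi^{(1)}(x)\le\tau(x)\tilde\tau(x)+C\beta^3\phi(x)^2\qquad(x\ne0). \tag{24}$$

The tree-graph inequality [15] states that $\mathbb P(0\leftrightarrow w,\,0\leftrightarrow x)\le\sum_u\tau_{0u}\tau_{uw}\tau_{ux}$. With (21) and the same counting, it gives
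$$\mathcal E(x):=\sum_{w\ne x}\mathbb P(0\leftrightarrow w,\,0\leftrightarrow x)\,\tilde\tau(w)\tau(x-w)\le C\beta^3\phi(x)^2\qquad(x\ne0). \tag{25}$$

In Steps 2 and 3, $|x|$ is large, depending on $L$.

### Step 2: a lower bound for $\pi^{(1)}$

Suppose that $x\in S$ and that a self-avoiding open path from $v$ to $x$ meets $S$ only at $x$. Every pivotal bond lies on this path, so $E'(v,x;S)$ occurs. By the BK inequality,
$$\mathbb P(E'(v,x;S))\ge1_{x\in S}\Big[\tau_{vx}-\sum_{w\in S\setminus\{x\}}\tau_{vw}\tau_{wx}\Big].$$
Also, $\mathbb P(x\in\mathcal C^{0v})\ge\tau(x)-zD(v)\tau_{vx}$. Keeping only $u=0$ in the definition of $\pi^{(1)}$, and using $D\le CL^{-d}\le C\beta$, we obtain
$$\pi^{(1)}(x)\ge\tau(x)\tilde\tau(x)-\sum_v(zD(v)\tau_{vx})^2-\mathcal E(x)\ge\tau(x)\tilde\tau(x)-C\beta^3\phi(x)^2. \tag{26}$$

### Step 3: the double connection

Sum over the unordered pair of first bonds of two disjoint paths. The BK inequality gives $\pi^{(0)}(x)\le\frac12\tilde\tau(x)^2$, and this bound holds for every $x$.

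For a lower bound, delete the vertices $0$ and $x$. Call a cluster of the remaining graph a *bridge* if it has open bonds to both $0$ and $x$. Let $Z$ be the number of bridges. Then $Z\ge1$ exactly when $0\leftrightarrow x$, and $Z\ge2$ implies $0\Leftrightarrow x$.

The event that a finite vertex set $S$ is a bridge depends only on bonds touching $S$. It is therefore independent of the existence of an open path from $0$ to $x$ avoiding $S$. Such a path supplies another bridge, and exists with probability at least $\tau(x)-\sum_{w\in S}\tau_{0w}\tau_{wx}$. Summing over $S$ gives
$$\mathbb E[Z(Z-1)]\ge\tau(x)\,\mathbb EZ-\sum_{w\ne0,x}\mathbb P(w\text{ lies in a bridge})\,\tau_{0w}\tau_{wx}\ge\tau(x)^2-\mathcal E(x).$$

Three distinct bridges give three disjoint connections whose first bonds determine the bridges. So the BK inequality gives $\mathbb E[Z(Z-1)(Z-2)]\le\tilde\tau(x)^3$. Since $1_{Z\ge2}\ge\binom Z2-2\binom Z3$, we conclude that
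$$\tfrac12\tau(x)^2-C\beta^3\phi(x)^2\le\pi^{(0)}(x)\le\tfrac12\tilde\tau(x)^2. \tag{27}$$

### Step 4: conclusion

As $|x|\to\infty$, we have $\tau\sim A\phi$ and $\tilde\tau\sim zA\phi$, where $z=1+O(\beta)$ and $A\le2\beta$. By (23), (24), (26) and (27),
$$\pi(x)=\big(\tfrac12A^2-A^2+O(\beta^3)\big)\phi(x)^2$$
for large $|x|$.

As in [1], $F=h^{-1}-zD$, where $h^{-1}=\sum_{n\ge0}(-\pi)^{*n}$. We have $\|\pi\|_1\le C\beta$, and $|\pi|\le C\beta^2\phi^2$ off the origin. By (13), the terms with $n\ge2$ contribute $O(\beta^3\phi^2)$ off the origin. This proves (19).

Apply Theorem 1(d) with $\rho=d-6$, $\nu=-A^2/2$ and $\nu'=C\beta^3$. Since $A\asymp L^{-2}$ and $\beta^3\asymp L^{-5}$, we have $\nu'/|\nu|=O(L^{-1})$. The product $\rho(\rho+2)(d+\rho)(d+\rho-2)$ equals $144$ for $d=7$ and $640$ for $d=8$. This gives both formulas of Theorem 4, and the exponent for $d=7$.

For $d=8$, the function $Y$ is positive on the axes and negative on the main diagonal, so it vanishes on some ray. At lattice points within distance $\sqrt d$ of that ray, $Y(x)=O(|x|^{-1})$, and hence $\tilde U_1(x)=o(|x|^{-8})$. Along these points, $|\tau(x)-A|x|^{-6}|\asymp|x|^{-8}$. Together with (6), this shows that the exponent is $2$. ∎

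## References

1. Y. Liu and G. Slade, *Gaussian deconvolution and the lace expansion for spread-out models*, arXiv:2310.07640.
2. Y. Liu and G. Slade, *Gaussian deconvolution and the lace expansion*, arXiv:2310.07635.
3. T. Hara, R. van der Hofstad and G. Slade, *Critical two-point functions and the lace expansion for spread-out high-dimensional percolation and related models*, Ann. Probab. 31 (2003).
4. T. Hara, *Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals*, Ann. Probab. 36 (2008).
5. A. Sakai, *Lace expansion for the Ising model*, Comm. Math. Phys. 272 (2007); *Correct bounds on the Ising lace-expansion coefficients*, Comm. Math. Phys. 392 (2022).
6. K. Uchiyama, *Green's functions for random walks on $\mathbb Z^N$*, Proc. London Math. Soc. 77 (1998).
7. Y. Liu, *Gaussian deconvolution on $\mathbb R^d$ with application to self-repellent Brownian motion*, arXiv:2411.16058.
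8. H. Duminil-Copin, A. Markar, R. Panis and G. Slade, *A random walk approach to high-dimensional critical phenomena*, arXiv:2605.21438.
9. Y. Liu and G. Slade, *Crossover from subcritical to critical decay: random walk, self-avoiding walk, percolation*, arXiv:2605.15545.
10. A. Blanc-Renaudie, *Markovian renormalisation for percolation in high-dimension: Semi-decidability of mean field behavior*, arXiv:2609.20764.
11. T. Hara and G. Slade, *Mean-field critical behaviour for percolation in high dimensions*, Comm. Math. Phys. 128 (1990).
12. G. Slade, *The Lace Expansion and its Applications*, Lecture Notes in Math. 1879, Springer, 2006.
13. D. Kh. Fuk and S. V. Nagaev, *Probability inequalities for sums of independent random variables*, Theory Probab. Appl. 16 (1971).
14. D. J. Newman, *A simple proof of Wiener's $1/f$ theorem*, Proc. Amer. Math. Soc. 48 (1975).
15. M. Aizenman and C. M. Newman, *Tree graph inequalities and critical behavior in percolation models*, J. Stat. Phys. 36 (1984).
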